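\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}

\title{The Geography of F$_4$-Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esole, Jefferson, and Kang resolved the generic Weierstrass model with fibers of type IV$^{*\mathrm{ns}}$ over a divisor $S$. For Calabi--Yau threefolds, they expressed its F$_4$ matter content through the genus and self-intersection of $S$. We remove the genericity assumption and determine which of these geometries and spectra exist. In any dimension, we give a necessary and sufficient condition for the flat crepant resolution to exist, and prove that it is unique. We show that Calabi--Yau threefold F$_4$-models form exactly $80$ deformation families, with $72$ spectra and $69$ pairs of Hodge numbers. When arbitrary further gauge factors are allowed, $S$ has genus at most four and exactly $40$ F$_4$ matter contents occur, each on a smooth threefold. The representation $\mathbf{26}$ is frozen in exactly two cases, one of which was missing from the earlier criterion.
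\end{abstract}

\tableofcontents

\section{Introduction}

The singular fiber of a Weierstrass model over a divisor of the base is determined by the vanishing orders of the coefficients and by a monodromy condition \cite{Tate}. Prescribing these data gives the $G$-models with which F-theory constructs gauge theories. Their invariants are usually computed under the assumption that the model exists and has general coefficients. Whether it exists is a separate, global question about the base. We answer this question for Calabi--Yau threefolds with $G=\mathrm{F}_4$.

\subsection{F$_4$-models and their matter content}

Let $S=V(s)$ be a smooth divisor in a smooth base $B$. The Weierstrass model
\begin{equation}\label{eq:W}
W:\quad y^2z=x^3+s^3a_{4,3}\,xz^2+s^4a_{6,4}\,z^3
\end{equation}
has a fiber of type IV$^{*\mathrm{ns}}$ over $S$ when $a_{6,4}$ is not a square on $S$. For generic coefficients, Esole, Jefferson, and Kang \cite{EJK} resolved $W$ by four blowups and identified its fibral divisors. For a Calabi--Yau threefold, with $S$ of genus $g$ and $K$ the canonical class of $B$, they obtained the numbers of charged hypermultiplets and of tensor multiplets,
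\begin{equation}\label{eq:spectrum}
n_{\mathbf{52}}=g,\qquad n_{\mathbf{26}}=5(1-g)+S^2,\qquad n_T=9-K^2,
\end{equation}
in agreement with \cite{AKM,GM}. They call a representation \emph{frozen} if vertical curves carry its weights although its multiplicity is zero, and they state that $\mathbf{26}$ is frozen only for $(g,S^2)=(0,-5)$. The one restriction on $(g,S^2)$ in \cite{EJK} is $S^2>6(g-1)$, which leaves infinitely many candidates.

\subsection{Earlier work on existence}

Models with F$_4$ on a section of a Hirzebruch surface go back to \cite{BIKMSV}, and the model on a line in $\PP^2$ is studied in \cite{BM}. Johnson and Taylor \cite{JT} classified local tunings, considered curves of higher genus, and proposed an algorithm that applies to one base at a time. The number of possibilities is known to be finite \cite{Gross,KMT}, and explicit bounds on the total rank and on $n_T$ are now available \cite{KVX,Lee}. The recent classification of supergravity blocks \cite{HJK} covers the non-Higgsable sectors, and treats gauge algebras on curves of positive self-intersection as a subsequent step. To our knowledge, the complete list of F$_4$ spectra over all bases has not been determined before, nor has the list of F$_4$-models.

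Several ingredients of our proofs are borrowed. The blowups are those of \cite{EJK}. Forcing vanishing along negative curves is the method of \cite{MT}. Our list of bases parallels the classification of asymptotically log del Pezzo surfaces \cite{CR}, but also contains curves of genus two and three. The numerical conditions on a section in Proposition \ref{prop:MW} are those known for a U$(1)$ without charged matter \cite{MPT}.

\subsection{Summary of results}

Section \ref{sec:conventions} fixes our definitions.

In Section \ref{sec:resolution}, we treat arbitrary coefficients in any dimension. Suppose that the gauge algebra is $\mathfrak f_4$. Then $W$ has a flat projective crepant resolution if and only if $V(s,a_{6,4})$ is smooth and $W$ is smooth over $B\setminus S$. This resolution is unique (Theorem \ref{thm:unique}).

In Sections \ref{sec:bases} and \ref{sec:topology}, we classify Calabi--Yau threefold F$_4$-models. A pair $(B,S)$ carries one if and only if $N=-3K-2S$ is nef and $\OO_S(N)$ has positive degree or has order two. There are exactly $80$ deformation families, listed in Table \ref{tab:pairs}, and they realize exactly $72$ triples $(n_T,n_{\mathbf{52}},n_{\mathbf{26}})$ (Theorem \ref{thm:80}).

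In Section \ref{sec:forty}, we allow any other gauge factors. We prove that the possible values of $(g,S^2)$ are exactly the following forty (Theorem \ref{thm:40}):
\begin{equation}\label{eq:forty}
\begin{array}{c|ccccc}
g=n_{\mathbf{52}} & 0&1&2&3&4\\ \hline
S^2 & -5,\dots,12 & 0,\dots,9 & 6,\dots,12 & 13,\dots,16 & 20\\
n_{\mathbf{26}} & 0,\dots,17 & 0,\dots,9 & 1,\dots,7 & 3,\dots,6 & 5
\end{array}
\end{equation}

Section \ref{sec:physics} gives the physical consequences, including the corrected criterion for a frozen $\mathbf{26}$.

\section{Basic conventions and definitions}\label{sec:conventions}

\subsection{Weierstrass models and F$_4$ loci}

We work over $\mathbb C$, with $B$ smooth and projective. A Weierstrass model $W$ is given by $y^2z=x^3+a_4xz^2+a_6z^3$, where $a_i\in H^0(B,iL)$ and the discriminant is nonzero. Its zero section is $O$. A point of $B$ is a \emph{$(4,6)$-point} if $a_4$ and $a_6$ have multiplicities at least $4$ and $6$ there.

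\begin{defn}
Let $S=V(s)$ be a smooth irreducible divisor and put $N=3L-2S$. We call $S$ an \emph{F$_4$ locus} if $W$ has the form \eqref{eq:W} and $a_{6,4}|_S$ is not the square of a section of $\OO_S(N)$. The coefficient $a_{4,3}$ is arbitrary and may be zero.
\end{defn}

We write $\Gamma=V(a_{6,4})\in|2N|$ and $R=\Gamma\cap S$. Let $S'\to S$ be the double cover $\zeta^2=a_{6,4}|_S$. Since $S$ is normal, the condition in the definition says that $S'$ is integral. This is the non-split case of Step 8 of Tate's algorithm.

\begin{defn}\label{def:model}
The gauge algebra of $W$ \emph{is $\mathfrak f_4$} if $W$ has an F$_4$ locus, all other components of the discriminant have type I$_1$ or II, and the Mordell--Weil group is finite. An \emph{F$_4$-model} is a projective crepant resolution of such a $W$ that is flat over $B$. It is a \emph{Calabi--Yau F$_4$-model} if $B$ is a rational surface and $L=-K$.
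\end{defn}

\begin{defn}
A \emph{Calabi--Yau Weierstrass model} is a Weierstrass model over a rational surface with $L=-K$ and no $(4,6)$-points.
\end{defn}

This is the usual setting of six-dimensional F-theory, in which $(4,6)$-points have been removed by blowing up the base. A curve with IV$^*$ fibers is then automatically smooth, since a singular point of it would be a $(4,6)$-point.

\subsection{Rational surfaces}

On the Hirzebruch surface $\FF_m$, we denote the minimal section by $E$ and a fiber by $F$. The line class on $\PP^2$ and its pullback to $\FF_1$ are denoted by $H$. Classes on $\FF_0$ are also written as bidegrees. We use the following two results.

\begin{thm}[Cone theorem, {\cite[Theorems 1.24 and 1.28]{KM}}]\label{thm:cone}
Let $Q$ be a nef $\mathbb Q$-divisor on a smooth projective rational surface $B$, and suppose that $K+Q$ is not nef. Then $K+Q$ is negative on a $(-1)$-curve, or $B=\FF_m$ and it is negative on the fibers of a ruling, or $B=\PP^2$.
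\end{thm}

\begin{thm}[Harbourne, {\cite[Theorem III.1(a)]{Harbourne}}]\label{thm:Harbourne}
Let $B$ be a smooth projective rational surface with $-K$ effective. If $D$ is nef and $-K\cdot D\ge2$, then $|D|$ is base point free and $h^1(D)=0$.
\end{thm}

For $L=-K$, adjunction gives
\begin{equation}\label{eq:NS}
N=S-3(K+S),\qquad N\cdot S=S^2+6(1-g).
\end{equation}
An F$_4$ locus satisfies $N\cdot S=\frac12\deg R\ge0$. If $N\cdot S=0$, then $\OO_S(N)$ has order exactly two, so $g>0$.

Let $\pi:B\to B_0$ contract a $(-1)$-curve $C$ with $S\cdot C=1$ to a point $p$. The image $S_0$ of $S$ is smooth, the Weierstrass coefficients descend to $B_0$, and
\begin{equation}\label{eq:blowup}
K+S=\pi^*(K_0+S_0),\qquad N=\pi^*N_0-C,\qquad \Gamma=\pi^*\Gamma_0-2C.
\end{equation}
Thus $\Gamma_0$ has multiplicity at least two at $p$. The restriction $a_{6,4}|_S$ changes by a square, so $S_0$ is again an F$_4$ locus. We call $\pi$ a \emph{blowup on $S$}. It lowers each of $K^2$, $S^2$, $N^2$, and $N\cdot S$ by one.

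\begin{lem}\label{lem:negative}
Let $B$ be a surface, let $L=-K$, and let $S$ be an F$_4$ locus containing no $(4,6)$-point. If an irreducible curve $C\ne S$ with $C^2<0$ meets $S$, then $C$ is a $(-1)$-curve and $S\cdot C=1$.
\end{lem}

\begin{proof}
Put $m=-C^2$ and $k=S\cdot C$, so that $-K\cdot C\le2-m$. At a point $p\in C\cap S$, either $a_{4,3}(p)\neq0$ or $\Gamma$ has multiplicity at most one. In the first case $(-4K-3S)\cdot C\ge0$, so $4m+3k\le8$. In the second case $C$ occurs in $\Gamma$ at most once, so $(-6K-4S)\cdot C\ge-m$ and $5m+4k\le12$. In either case $m=k=1$ and $-K\cdot C>0$.
\end{proof}

\section{Crepant resolution}\label{sec:resolution}

Following \cite[\S3]{EJK}, let $\varphi:X\to B$ be the proper transform of \eqref{eq:W} under the blowups
\[
(x,y,s|e_1),\qquad (y,e_1|e_2),\qquad (x,e_2|e_3),\qquad (e_2,e_3|e_4)
\]
of the ambient space. Each symbol lists the center and names the exceptional divisor. Proper transforms keep their names.

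\begin{thm}\label{thm:X}
Assume only that $S$ is smooth and irreducible and that $a_{6,4}|_S\ne0$.
\begin{enumerate}
\item $X$ is normal and flat over $B$, and $X\to W$ is projective and crepant.
\item $\varphi^{-1}(S)$ is a union of Cartier divisors $D_0,\dots,D_4$. The divisors $D_0,D_1,D_2$ are $\PP^1$-bundles over $S$, and $D_3,D_4$ are $\PP^1$-bundles over $S'$. The curves contracted by $X\to W$ are the rulings of $D_1,\dots,D_4$.
\item $X$ is smooth along the fiber over $p\in S$ if and only if $p\notin R$ or $R$ is smooth at $p$.
\end{enumerate}
\end{thm}

\begin{proof}
The centers lie in $z\neq 0$, so we set $z=1$. The total transforms of $x,y,s$ are $e_1e_2e_3^2e_4^3x$, $e_1e_2^2e_3^2e_4^4y$, and $e_1e_2e_3e_4^2s$. Dividing the equation by $e_1^2e_2^3e_3^4e_4^8$ gives
\begin{equation}\label{eq:X}
e_2y^2=e_1e_3^2e_4x^3+e_1^2e_2e_3e_4s^3a_{4,3}\,x+e_1^2e_2s^4a_{6,4}.
\end{equation}
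The hypersurface has multiplicity two along the first center and multiplicity one along the other three. Adjunction therefore shows that $X\to W$ is crepant.

The ambient space has nine charts. In each, three variables are kept and the others are set to $1$:
\[
\begin{gathered}
(x,y,e_3),\quad (y,e_3,e_4),\qquad (y,e_2,e_4),\quad (e_1,e_2,e_4),\quad (s,e_1,e_2),\\
(x,e_1,e_3),\quad (e_1,e_3,e_4),\quad (x,s,e_1),\quad (y,s,e_2).
\end{gathered}
\]
On the second line, \eqref{eq:X} forces $e_1\ne0$ in the first three charts and $e_2\neq0$ in the last. These charts contain no exceptional points beyond those of the first line.

In the chart $(y,e_2,e_4)$, the derivative of \eqref{eq:X} with respect to $e_4$ is nonzero along $e_2=0$. In the next two charts, the derivative with respect to $e_2$ is nonzero along $e_1=0$. All remaining exceptional points lie in the first two charts, where $X$ is given by
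\[
y^2=a_{6,4}+e_3x(a_{4,3}+e_3x^2),\qquad y^2=a_{6,4}+e_3e_4(a_{4,3}+e_3).
\]
The original coordinate $s$ equals $e_3$ in the first chart and $e_3e_4^2$ in the second.

Let $t$ denote local coordinates along $S$. Both equations have the form $y^2=a_{6,4}|_S(t)+wq$, where $w=e_3$ or $w=e_3e_4$ vanishes exactly over $S$. At a singular point over $S$, we therefore have $y=0$, $a_{6,4}|_S=0$, and $d(a_{6,4}|_S)=0$. Conversely, if the last two conditions hold at $p$, then $y=e_3=e_4=0$ is a singular point over $p$. The non-exceptional points over $S$ are smooth points of cuspidal fibers. This proves (3).

The divisor $D_0=V(s)$ is the family of normalized cuspidal cubics. The others are
\[
D_1=V(e_1,e_2),\quad D_2=V(e_2,e_4),\quad D_3=V(e_4,\,y^2-e_1^2s^4a_{6,4}),\quad D_4=V(e_3,\,y^2-e_1^2s^4a_{6,4}).
\]
The first two are $\PP^1$-bundles over $S$. The last two are $\PP^1$-bundles over $S'$, with fiber coordinates $[e_2:e_3]$ and $[x:e_4]$. On $X$ we have
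\[
V(e_1)=D_1,\qquad V(e_2)=D_1+D_2,\qquad V(e_4)=D_2+D_3,\qquad V(e_3)=D_4,
\]
so all of them are Cartier. This proves (2).

All fibers of $\varphi$ are curves, and $X$ is a hypersurface in a smooth variety. Hence $\varphi$ is flat. By (3), the singular locus of $X$ has codimension at least two, so $X$ is normal.
\end{proof}

Suppose now that $S$ is an F$_4$ locus, so that $S'$ is irreducible. The rulings of $D_a$ then lie in a single numerical class $C_a$, even over singular points of $R$. The numbers $-D_a\cdot C_b$, for $1\le a,b\le4$, form a Cartan matrix of type F$_4$ \cite[\S4]{EJK}.

We will twice use a standard fact. Suppose that a birational map between normal varieties, projective over a common base, is an isomorphism in codimension one and sends a relatively ample divisor to a relatively ample divisor. Then it is an isomorphism, since both varieties are the relative $\mathrm{Proj}$ of the same algebra.

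\begin{thm}\label{thm:unique}
Let $W$ have gauge algebra $\mathfrak f_4$, with $B$ of any dimension. Then $W$ admits an F$_4$-model if and only if $R$ is smooth or empty and $W$ is smooth over $B\setminus S$. In that case the F$_4$-model is unique and equals $X$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:X}, it suffices to show that any F$_4$-model $Y$ is isomorphic to $X$. Over each codimension-one point of $B$, both $X$ and $Y$ are the minimal resolution of $W$. Both are equidimensional over $B$, so they are isomorphic in codimension one.

Let $\Lambda$ be the transform on $X$ of an ample divisor on $Y$. Since the Mordell--Weil group is finite, a multiple of $\Lambda$ is linearly equivalent to a combination of $O$ and vertical prime divisors. Every vertical prime divisor is a pullback from $B$ or one of the $D_a$. Hence $\Lambda$ is $\mathbb Q$-Cartier.

Over a general point of $S$ the two models agree, so $\Lambda\cdot C_a>0$ for $a=1,\dots,4$. Every curve contracted by $X\to W$ lies in one of these four classes. Thus $\Lambda$ is ample over $W$, and $X\cong Y$.
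\end{proof}

In particular, the Weierstrass model of an F$_4$-model has no $(4,6)$-points. On $S$ such a point would make $R$ singular, and off $S$ it would make $W$ singular.

\section{Bases of Calabi--Yau F$_4$-models}\label{sec:bases}

\begin{defn}
Let $S$ be a smooth irreducible curve in a smooth projective rational surface $B$. The pair $(B,S)$ is \emph{admissible} if $N=-3K-2S$ is nef and $\OO_S(N)$ has positive degree or has order exactly two.
\end{defn}

\begin{prop}\label{prop:nef}
Let $S$ be an F$_4$ locus of a Calabi--Yau Weierstrass model whose other discriminant components have type I$_1$ or II. Then $(B,S)$ is admissible.
\end{prop}

\begin{proof}
The condition on $\OO_S(N)$ was noted after \eqref{eq:NS}. Since $2N$ is effective, it remains to show that $N\cdot C\geq0$ for irreducible curves $C\neq S$ with $C^2=-m<0$. If $C$ meets $S$, then $N\cdot C=1$ by Lemma \ref{lem:negative}.

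Otherwise $N\cdot C=-3K\cdot C$. Suppose that $K\cdot C=m-2+2p_a(C)$ is positive. It is then at least $m/3$. The coefficient $a_i$ vanishes along $C$ to order at least $iK\cdot C/m$. Hence both $a_4$ and $a_6$ vanish to order at least two, which excludes types I$_1$ and II.
\end{proof}

\begin{table}[htb]
\centering
\begin{tabular}{|c|l|c|c|c|c|c|c|}
\hline
Row & $(B_0,S_0)$ & $g$ & $K_0^2$ & $S_0^2$ & $N_0^2$ & $j$ & Families\\ \hline
1 & $\PP^2$, $H$ & 0&9&1&49& $0,\dots,6$ & 7\\
2 & $\PP^2$, $2H$ & 0&9&4&25& $0,\dots,9$ & 10\\
3 & $\FF_0$, $(1,1)$ or $\FF_2$, $E+2F$ & 0&8&2&32& $0,\dots,7$ & 8\\
4 & $\FF_0$, $(1,2)$ & 0&8&4&16& $0,\dots,9$ & 10\\
5 & $\FF_1$, $H$ & 0&8&1&40& $0,\dots,6$ & 7\\
6 & $\FF_1$, $2H$ & 0&8&4&16& $0$ & 1\\
7 & $\FF_m$, $E$ \ $(0\le m\le5)$ & 0&8&$-m$&$48+8m$& $0,\dots,5-m$ & 21\\
8 & $\FF_0$, $(1,3)$ & 0&8&6&0& $0$ & 1\\ \hline
9 & $\PP^2$, $3H$ & 1&9&9&9& $0,\dots,9$ & 10\\
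10 & $\FF_0$, $(2,2)$ or $\FF_2$, $2E+4F$ & 1&8&8&8& $0$ & 1\\
11 & $\FF_1$, $3H$ & 1&8&9&0& $0$ & 1\\ \hline
12 & $\FF_0$, $(2,3)$ & 2&8&12&0& $0$ & 1\\ \hline
13 & $\PP^2$, $4H$ & 3&9&16&1& $0,1$ & 2\\ \hline
\end{tabular}
\caption{The admissible pairs. Each is obtained from $(B_0,S_0)$ by $j$ blowups on $S$, at arbitrary and possibly infinitely near points. The invariants $K^2$, $S^2$, $N^2$ are the listed values minus $j$. In row 9 with $j=9$, the \emph{Halphen case}, we require that $\OO_S(S)$ have order exactly two.}\label{tab:pairs}
\end{table}

\begin{thm}\label{thm:pairs}
The admissible pairs are exactly those of Table \ref{tab:pairs}. For each of them $|2N|$ is base point free, and $h^0(2N)$ depends only on $K^2$, $g$, and $S^2$.
\end{thm}

\begin{proof}
\emph{Reduction.} Let $(B,S)$ be admissible. Contract $(-1)$-curves with $S\cdot C=1$ until none remain, and call the result $(B_0,S_0)$. The class $N_0$ is the pushforward of $N$, so it is nef. A $(-1)$-curve on $B_0$ has $N_0\cdot C=3-2S_0\cdot C\ge0$, and therefore $S_0\cdot C\le0$. The class $K_0+\frac13N_0=-\frac23S_0$ is not nef. By Theorem \ref{thm:cone}, $B_0$ is $\PP^2$, or it is $\FF_m$ with $S_0\cdot F>0$.

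On $\PP^2$, nefness of $N_0$ gives $\deg S_0\le4$. On $\FF_0$, both degrees of $S_0$ are at most three. If $S_0=E$ on $\FF_m$, then $0<N_0\cdot S_0=6-m$. If $m\ge1$ and $S_0\ne E$, then
\[
0\le N_0\cdot E=6-3m-2S_0\cdot E .
\]
This gives $m\le2$ and $S_0\cdot E=0$, since for $m=1$ the value $S_0\cdot E=1$ is excluded by construction. Thus $S_0=b(E+mF)$, and $N_0\cdot F\ge0$ gives $b\le3$.

The classes $(3,3)$ on $\FF_0$ and $3E+6F$ on $\FF_2$ have $N_0=0$. They allow no blowup, because $N^2\ge0$, and they are not admissible. All other pairs $(B_0,S_0)$ that we have found appear in the table.

The conditions $N^2\ge0$ and $N\cdot S\geq0$, with $N\cdot S>0$ for $g=0$, give the listed ranges of $j$, except in rows 6 and 10. In those rows, suppose that $j\ge1$. After the first blowup, contract the fiber through its center. This takes row 6 to row 4. It takes row 10 to an anticanonical curve on $\FF_1$, and hence to row 9. Finally, $N\cdot S=0$ occurs only in row 9 with $j=9$, where $N=S$.

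\emph{Converse.} In rows 1--7, the class $M=-K-S$ is the pullback of a base point free class. In the order of the rows, this class is
\[
2H,\quad H,\quad (1,1)\text{ or }E+2F,\quad (1,0),\quad 2H-E,\quad H-E,\quad E+(m+2)F.
\]
Since $N=S+3M$ and $N\cdot S>0$, the class $N$ is nef. Moreover, $-K=S+M$ is effective and $-K\cdot2N\ge2N\cdot S\ge2$.

In rows 9 and 10, $N=S=-K$ is nef of square $K^2$. In rows 8 and 11--13, $B$ is $\PP^2$, $\FF_0$, or $\FF_1$, and $N$ is $H$ or a positive multiple of a ruling. Outside the Halphen case, Theorem \ref{thm:Harbourne} therefore applies to $2N$, and Riemann--Roch computes $h^0(2N)$.

In the Halphen case, $\OO_S(S)$ has no cohomology. Hence $h^0(S)=1$ and $h^1(S)=0$. The sequence $0\to\OO_B(S)\to\OO_B(2S)\to\OO_S\to0$ then shows that $|2N|=|2S|$ is a base point free pencil.
\end{proof}

\section{Topological invariants and deformation families}\label{sec:topology}

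\subsection{The Mordell--Weil group}

\begin{prop}\label{prop:MW}
Let $B$ be a rational surface, let $L=-K$, and let $S$ be an F$_4$ locus. If $X$ is smooth, then the Mordell--Weil group is trivial, and so $X$ is a Calabi--Yau F$_4$-model.
\end{prop}

\begin{proof}
Smoothness of $X$ excludes $(4,6)$-points and reducible fibers away from $S$. By Proposition \ref{prop:nef}, the pair is admissible. Suppose that $P\ne O$ is the closure of a rational section.

\emph{The section is regular.} Over the generic point of $S$, the section meets a component of multiplicity one, hence $D_0$ or $D_4$. It cannot meet $D_4$ there, because $S'\to S$ has no rational section. Thus $P$ and $O$ have the same degree on every vertical curve.

Translation by $P$ is an isomorphism in codimension one, and it preserves each $D_a$. As the Cartan matrix is invertible, there is a $\varphi$-ample divisor $kO+\sum_{a\ge1}c_aD_a$. Translation sends it to $kP+\sum_{a\ge1}c_aD_a$, which is also $\varphi$-ample. Translation is therefore an automorphism of $X$. Hence $P\cong B$, and by adjunction $P$ has normal bundle $K$.

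\emph{Numerical conditions.} Let $Z_P=\varphi_*(P\cap O)$ and $\beta=Z_P-K$. Computing $P^2\cdot O$ first on $O$ and then on $P$ gives
\begin{equation}\label{eq:Z}
Z_P^2=K\cdot Z_P .
\end{equation}
Over a general very ample curve $C$, we obtain a relatively minimal elliptic surface with $\chi(\OO)=-K\cdot C>0$. On this surface $P$ meets the identity component of every fiber. Its height is therefore $2\chi(\OO)+2P\cdot O=2\beta\cdot C>0$ \cite{Shioda}.

Thus $P$ has infinite order. Since the height is quadratic, $Z_{kP}-K\equiv k^2\beta$ for all $k\geq1$. Applying \eqref{eq:Z} to $kP$ gives $k^2\beta^2+K\cdot\beta=0$ for all $k$. Hence
\[
\beta^2=K\cdot\beta=0 .
\]

The class $\beta$ is nef. Indeed, if an irreducible curve $C$ lies in some $Z_{kP}$, then $kP$ and $O$ agree over $C$. In that case $Z_{kP}\cdot C=K\cdot C$ and $\beta\cdot C=0$. Otherwise $k^2\beta\cdot C\ge-K\cdot C$ for all $k$, so $\beta\cdot C\geq 0$.

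From $-3K=N+2S$ we now get $N\cdot\beta=S\cdot\beta=0$. By the Hodge index theorem, the nef class $N$ is proportional to $\beta$, and so $N\cdot S=0$. We are in the Halphen case.

\emph{The Halphen case.} Let $s^2$ and $u$ be a basis of $H^0(2S)$, and put $t=u/s^2$. Since $a_{4,3}\in H^0(S)$ and $a_{6,4}\in H^0(2S)$, the model over $B\setminus S$ is
\begin{equation}\label{eq:Halphen}
y^2=x^3+c_0x+c_1t+c_2,\qquad c_i\in\mathbb C,\quad c_1\ne0.
\end{equation}
We have $Z_P\cdot S=0$, so $P$ misses $O$ over a general member of the pencil $|2S|$. The functions $x(P)$ and $y(P)$ are thus constant on that member, which is connected because $h^0(2S)=2$. Hence $P$ is a $\mathbb C(t)$-point of \eqref{eq:Halphen}. This equation defines a rational elliptic surface with a fiber of type II$^*$ at $t=\infty$, and such a surface has no nonzero section \cite{Shioda}. This is a contradiction.
\end{proof}

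\subsection{The eighty families}

We call two Calabi--Yau F$_4$-models \emph{deformation equivalent} if they are joined by a chain of connected algebraic families of data $(B,S,a_{4,3},a_{6,4})$, all of whose members define F$_4$-models.

\begin{thm}\label{thm:80}
A pair $(B,S)$ carries a Calabi--Yau F$_4$-model if and only if it is admissible. These models form exactly $80$ deformation families, one for each entry of Table \ref{tab:pairs}. They realize exactly the following $72$ triples $(g,K^2,S^2)$:
\begin{center}
\begin{tabular}{c|l|c}
$g$ & $(K^2,S^2)$ & Number\\ \hline
$0$ & $-5\le S^2\le4$ with $S^2+4\le K^2\le8$; \ $(9,1)$, $(9,4)$, $(8,6)$ & $58$\\
$1$ & $0\le K^2=S^2\le9$; \ $(8,9)$ & $11$\\
$2$ & $(8,12)$ & $1$\\
$3$ & $(9,16)$, $(8,15)$ & $2$
\end{tabular}
\end{center}
Their Hodge numbers are
\begin{equation}\label{eq:Hodge}
h^{1,1}=15-K^2,\qquad h^{2,1}=15+2K^2+3N^2,
\end{equation}
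and these take exactly $69$ pairs of values.
\end{thm}

\begin{proof}
\emph{Existence.} Admissibility is necessary by Theorem \ref{thm:unique} and Proposition \ref{prop:nef}. Conversely, take $a_{4,3}=0$ and a general $\Gamma\in|2N|$. By Theorem \ref{thm:pairs} and Bertini's theorem, $\Gamma$ is smooth and transverse to $S$. The section $a_{6,4}|_S$ is not a square, since it either has simple zeros or trivializes the square of a nontrivial line bundle. The model $W$ is smooth over $B\setminus S$. Thus $X$ is smooth, and Proposition \ref{prop:MW} applies.

\emph{Each entry is one family.} For a fixed admissible pair, the F$_4$-models form a Zariski open subset of $H^0(-4K-3S)\oplus H^0(2N)$. Every model therefore deforms to one with $a_{4,3}=0$.

Fix a row, a value of $j$, and in row 7 a value of $m$. For fixed $B_0$, the choices of a smooth curve $S_0$ and of $j$ ordered points on it form an irreducible variety. Blowing up these points in order gives a smooth family of pairs over it. The $\FF_2$ cases of rows 3 and 10 are limits of the $\FF_0$ cases, through the simultaneous resolution of a smooth quadric degenerating to a cone.

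In the Halphen case, the ninth point is determined by the first eight and by the nonzero $2$-torsion class $\OO_S(S)$. Monodromy of plane cubics permutes these classes transitively. The parameter space is thus again irreducible.

Since $h^0(2N)$ is constant, the spaces $H^0(2N)$ form a vector bundle over the parameter space. The F$_4$-models with $a_{4,3}=0$ form an open subset of this bundle that meets every fiber. They therefore lie in one family.

\emph{The entries are distinct.} The triple $(g,K^2,S^2)$ is a deformation invariant. It repeats in the table in exactly eight instances. Row 4 with $j=0$ agrees with row 6, and row 9 with $j=1$ agrees with row 10. In these two instances the parity of the intersection form of $B$ differs. Row 1 with $1\leq j\leq6$ agrees with row 7 with $m=0$ and $j-1$ blowups. In these six instances $K+S$ is divisible by two in row 1 and not in row 7. This gives $80$ families and $72$ triples, and the triples are read off from the table.

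\emph{Hodge numbers.} The Shioda--Tate--Wazir formula \cite{Wazir} and Proposition \ref{prop:MW} give $h^{1,1}=1+\rho(B)+4=15-K^2$. By \cite{EJK2}, the Euler characteristic of $X$ is
\[
\chi=-12(5K^2+6K\cdot S+2S^2)=-6(K^2+N^2).
\]
This yields \eqref{eq:Hodge}, which is the formula of \cite[\S5]{EJK} rewritten in terms of $N$.

For $g=0$ we have $N^2=9K^2-8S^2-24$, so the Hodge numbers determine $S^2$. In rows 9 and 10 we have $N^2=K^2$. This could agree with a genus zero value only for $K^2-S^2=3$, which does not occur. Comparing the remaining rows, the only coincidence is $(K^2,N^2)=(8,0)$. It is shared by four triples, one of each genus, and gives the Hodge numbers $(7,31)$. Hence there are $69$ pairs.
\end{proof}

\section{F$_4$ loci in the presence of other gauge factors}\label{sec:forty}

\begin{thm}\label{thm:40}
Let $S$ be an F$_4$ locus of any Calabi--Yau Weierstrass model. Then $(g,S^2)$ is one of the forty pairs in \eqref{eq:forty}. Each of the forty occurs on a Calabi--Yau Weierstrass model that has a projective crepant resolution.
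\end{thm}

The class $N$ need no longer be nef, so we work with the adjoint class $A=K+S$.

\subsection{Proof of the bounds}

By \eqref{eq:NS}, we have $S^2\ge6(g-1)$, and $S^2\ge-5$ if $g=0$.

Contract $(-1)$-curves disjoint from $S$ until none remain, and keep the name $B$. Nothing changes near $S$, so Lemma \ref{lem:negative} still applies. Every $(-1)$-curve other than $S$ now has $S\cdot C=1$, that is, $A\cdot C=0$. It is also still true that $(a_4,a_6)$ does not vanish to order $(4,6)$ along any curve.

Suppose that $S^2\ge0$ and that $A$ is not nef. Theorem \ref{thm:cone} with $Q=S$ then gives
\begin{equation}\label{eq:nonnef}
B=\PP^2\text{ with }\deg S\le2,\qquad\text{or}\qquad B=\FF_m\text{ with }S\cdot F\le1.
\end{equation}
In both cases $g=0$.

\paragraph{Genus zero.} We may assume that $S^2>4$. Since $A\cdot S=-2$, alternative \eqref{eq:nonnef} holds, and $S$ is a section of $\FF_m$ with $S^2=m+2S\cdot E$.

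If $S\cdot E>0$, Lemma \ref{lem:negative} gives $m=0$ or $m=S\cdot E=1$. For $m=0$, the inequality $\Gamma\cdot E\ge0$ gives $S\cdot E\le3$. In either case $S^2\le6$.

If $S\cdot E=0$, then $S^2=m$. The coefficient $a_i$ vanishes along $E$ to order at least $i(m-2)/m$. For $m\geq13$ this gives orders $(4,6)$, so $S^2\le12$.

\paragraph{Reduction in positive genus.} Here $S^2\ge0$, so $A$ is nef. Contract $(-1)$-curves with $A\cdot C=0$ until none remain. These contractions are blowups on $S$, and by \eqref{eq:blowup} the class $A_0$ on the resulting surface $B_0$ is nef.

The divisor $\Gamma_0\in|2N_0|$ is nonzero, since otherwise $a_{6,4}$ would be a square. Hence
\[
K_0+2A_0=-N_0
\]
is not nef. Apply Theorem \ref{thm:cone} with $Q=2A_0$. A $(-1)$-curve on which $K_0+2A_0$ is negative would have $A_0\cdot C=0$, and none remain. There are two other possibilities:
\begin{enumerate}
\item[(a)] $B_0=\PP^2$ and $\deg A_0\le1$, so $S_0$ is a cubic or a quartic.
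\item[(b)] $B_0=\FF_m$ and $A_0\cdot F=0$. Then $S_0\cdot F=2$, $A_0=(g-1)F$, and $S_0^2=4g+4$.
\end{enumerate}
It follows that $S^2\le9$ for $g=1$ and $S^2\le12$ for $g=2$. From now on, let $g\ge3$.

\paragraph{Case (a).} The curve $S_0$ is a quartic, and $\Gamma_0$ is a conic. This conic is not a double line, because $a_{6,4}$ is not a square. By \eqref{eq:blowup}, each center must be a singular point of the current divisor $\Gamma$. A reduced conic has at most one singular point, and $\Gamma$ is smooth once that point is blown up. Hence $g=3$ and $S^2\in\{15,16\}$.

\paragraph{Case (b).} We first show that we can take $m=g+1$. The surface $B$ is not $\FF_0$, since there $N\cdot E=6-2(g+1)<0$ would contradict the effectivity of $\Gamma$. The ruling of $B$ therefore has a section $C$ with $C^2<0$. Since $A\cdot C=g-1>0$, Lemma \ref{lem:negative} shows that $C$ is disjoint from $S$. Thus $K\cdot C=g-1$ and $C^2=-(g+1)$.

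The $(-1)$-curves of a singular fiber have total multiplicity at least two, because $K\cdot F=-2$. One of them is therefore disjoint from $C$. Contracting such curves, all of which have degree zero on $A$, we reach
\[
B_0=\FF_{g+1},\qquad S_0\in|2E+(2g+2)F|,\qquad \Gamma_0\in|4E+(10-2g)F|,
\]
with $S_0$ disjoint from $E$. In particular, $g\le5$.

An irreducible curve other than $E$ or a fiber has class $aE+bF$ with $a\geq1$ and $b\ge a(g+1)$. Such a curve occurs in $\Gamma_0$ only if $g=3$ and $\Gamma_0=3E+C'$, with $C'$ a smooth section. In that case $\Gamma_0$ is smooth along $S_0$, no blowup is possible, and $S^2=16$. Otherwise
\[
\Gamma_0=4E+\sum_i m_iF_i,\qquad \sum_i m_i=10-2g,
\]
with distinct fibers $F_i$. Since $a_{6,4}$ is not a square, some $m_i$ is odd.

This excludes $g=5$. For $g=4$, both multiplicities equal one. Then $\Gamma_0$ is smooth along $S_0$, no blowup is possible, and $S^2=20$. For $g=3$, some $m_i$ equals one. The points of $S_0\cap F_i$ cannot be blown up, so $R\neq\emptyset$. By \eqref{eq:NS}, $13\le S^2\le16$. This proves the bounds. \qed

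\subsection{Construction of the forty cases}

We use models with $a_4=0$. The collisions in the next lemma are among those treated by Miranda \cite{Miranda}. We include a proof in order to have global projective blowups.

\begin{lem}\label{lem:j0}
Let $B$ be a surface. Suppose that $V(a_6)$ has simple normal crossings and multiplicities at most five. Suppose also that the multiplicities at each crossing are $(1,2)$, $(1,3)$, $(1,4)$, or $(2,3)$. Then $y^2=x^3+a_6$ has no $(4,6)$-points and admits a projective crepant resolution.
\end{lem}

\begin{proof}
The multiplicity of $a_6$ is at most five at every point, so there are no $(4,6)$-points. The threefold is singular only over curves of multiplicity at least two.

A curve of multiplicity five meets no other component. Near it, the threefold is locally the product of a curve and an E$_8$ singularity, and successive blowups of the reduced singular locus resolve it crepantly. A curve of multiplicity four is resolved by Theorem \ref{thm:X}.

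For a curve $u=0$ of multiplicity two, write $a_6=u^2w$ and blow up $(x,y,u|e)$. The exceptional points lie in the charts $y^2=e+u^2w$ and $y^2=ex^3+w$. The result is smooth along $e=0$ unless $w=v^3$ up to a unit.

Near a curve $v=0$ of multiplicity three, the remaining singular locus now has the form $y^2=w_1x^3+w_2v^3$. Here one $w_i$ is a unit, and the other is a unit or a coordinate along the curve. Blowing up $(x,y,v|e_1)$ gives $y^2=e_1q$, where $q=w_1x^3+w_2v^3$ defines a smooth divisor transverse to $e_1=0$. Blowing up $(y,e_1)$ resolves this. All these blowups are crepant by adjunction.
\end{proof}

When we blow up a point of the base at which $a_6$ has multiplicity $\mu\ge6$, we keep $L=-K$. The exceptional curve then has multiplicity $\mu-6$ in the new $a_6$. Below, $e$ denotes the equation of $E$.

Theorem \ref{thm:80} provides $g=0$ with $-5\le S^2\le4$, all ten cases with $g=1$, and the pairs $(2,12)$, $(3,15)$, $(3,16)$. Three constructions give the rest.

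\paragraph{Genus zero with $5\le S^2\le12$.} On $\FF_m$ with $5\leq m\leq12$, take a smooth $S\in|E+mF|$ and
\[
a_6=s^4e^5h,\qquad V(h)\in|3E+(2m+12)F|\text{ general}.
\]
This linear system is base point free. Blow up the $12-m$ points of $V(h)\cap E$. Lemma \ref{lem:j0} then applies. The section $h|_S$ has $2m+12$ simple zeros, so $S$ is an F$_4$ locus with $S^2=m$.

\paragraph{The pair $(2,11)$.} On $\FF_3$, take a smooth $S\in|2E+6F|$ and blow up one of its points, with exceptional curve $E_1$. The system $|E+3F|$ embeds $\FF_3\setminus E$, so $|E+3F-E_1|$ is base point free. Put
\[
a_6=s^4e^2h,\qquad V(h)\in|2(E+3F-E_1)|\text{ general}.
\]
The curve $V(h)$ is smooth, misses $E$, and meets $S$ transversally in ten points. Lemma \ref{lem:j0} applies, and $S$ is an F$_4$ locus with $S^2=11$.

\paragraph{The remaining pairs.} On $\FF_{g+1}$, take a smooth $S\in|2E+(2g+2)F|$. It is a hyperelliptic curve of genus $g$, disjoint from $E$. Put
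\[
a_6=s^4e^4q(t),\qquad \deg q=10-2g,
\]
where $t$ is the coordinate on the base of the ruling. Give $q$ exactly $\kappa$ double roots at fibers transverse to $S$, and $\lambda$ triple roots at fibers tangent to $S$. Let all other roots be simple and lie at transverse fibers.

Over a double root, blow up the three points where the fiber meets $S\cup E$. The exceptional curves have multiplicity zero, and $S^2$ drops by two.

Over a triple root, blow up the point of tangency three times along $S$. The exceptional curves have multiplicities $1$, $2$, $0$. The second of them meets the first, the third, and the fiber, while $S$ meets only the third. Then blow up the point where the fiber meets $E$, which creates a curve of multiplicity one. Here $S^2$ drops by three.

All crossings are now allowed by Lemma \ref{lem:j0}, and $S^2=4g+4-2\kappa-3\lambda$. We choose
\[
\begin{array}{c|ccccc|cc|c}
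g&2&2&2&2&2&3&3&4\\
(\kappa,\lambda)&(1,0)&(0,1)&(2,0)&(1,1)&(0,2)&(1,0)&(0,1)&(0,0)\\ \hline
S^2&10&9&8&7&6&14&13&20
\end{array}
\]
Except for $(g,S^2)=(2,6)$, the form $q$ has a simple root. Then $a_{6,4}|_S$ has a simple zero and is not a square. For $(2,6)$, it is a square times $(t-t_1)/(t-t_2)$. This function has divisor $2(p_1-p_2)$, where $p_1$ and $p_2$ are distinct Weierstrass points of $S$. It is not a square, because $p_1-p_2$ is not principal. This completes the proof of Theorem \ref{thm:40}. \qed

\section{Application to M-theory and F-theory in 5 and 6 dimensions}\label{sec:physics}

We assign multiplicities by \eqref{eq:spectrum}. When other gauge factors are present, these are the total multiplicities of the F$_4$ representations.

\subsection{Realizable spectra}

\begin{cor}
An F$_4$ factor of a Calabi--Yau Weierstrass model has one of the forty matter contents in \eqref{eq:forty}, and all forty occur. In particular, $n_{\mathbf{52}}\le4$ and $n_{\mathbf{26}}\le17$. If F$_4$ is the only non-abelian factor, then $(n_T,n_{\mathbf{52}},n_{\mathbf{26}})$ takes exactly $72$ values, and $n_{\mathbf{52}}\le3$, $n_{\mathbf{26}}\le11$, and $n_T\le10$.
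\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm:40}. The second follows from Proposition \ref{prop:nef} and Theorem \ref{thm:80}. The proposition makes no assumption on the Mordell--Weil group, so abelian factors do not enlarge the list.
\end{proof}

\begin{exmp}
These restrictions are stronger than anomaly cancellation together with the Kodaira constraint. Take $n_T=1$, with anomaly coefficients given by $K$ and $S=(3,3)$ on $\FF_0$. The spectrum $4\times\mathbf{52}+3\times\mathbf{26}+10\times\mathbf 1$ has $n_H-n_V=244=273-29$, and it satisfies the Kodaira constraint because $-12K-8S=0$. Nevertheless, $(n_{\mathbf{52}},n_{\mathbf{26}})=(4,3)$ occurs on no Calabi--Yau Weierstrass model, whatever the base and the other gauge factors.
\end{exmp}

\subsection{Frozen representations}

\begin{cor}
The representation $\mathbf{26}$ is frozen if and only if $(g,S^2)=(0,-5)$ or $(g,S^2)=(1,0)$. Both cases occur for Calabi--Yau F$_4$-models.
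\end{cor}

\begin{proof}
The curves $C_3$ and $C_4$ always carry weights of $\mathbf{26}$ \cite[\S4.3]{EJK}. The cases with $n_{\mathbf{26}}=0$ are read off from \eqref{eq:forty}, and both appear in Table \ref{tab:pairs}.
\end{proof}

The second case is absent from \cite[\S6.4]{EJK}. The argument there assumes that $\deg R=0$ forces an E$_6$-model. This holds for $g=0$, but in positive genus $S'\to S$ can be a connected unramified cover.

\begin{exmp}[Frozen $\mathbf{26}$ with one adjoint]
Blow up nine points on a smooth plane cubic $S$, chosen so that $\OO_S(S)$ has order two. The result is a Halphen surface of index two, and $S$ is its half-fiber. For a general $u\in H^0(2S)$, the model
\[
y^2z=x^3+s^4u\,z^3
\]
resolves to a smooth Calabi--Yau F$_4$-model with Hodge numbers $(15,15)$. The divisors $D_3$ and $D_4$ are ruled over the elliptic curve $S'$, and the fiber over $S$ never degenerates further. The six-dimensional spectrum has $n_T=9$, one $\mathbf{52}$, no $\mathbf{26}$, and twelve singlets. It satisfies $64-52+29\cdot9=273$. A single adjoint on a class with $S^2=K\cdot S=0$ is a known anomaly-free configuration \cite[Table 2]{HJK}. By Theorem \ref{thm:80}, the Calabi--Yau F$_4$-models realizing it form exactly one family.
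\end{exmp}

\section{Conclusion}

The four blowups of \cite{EJK} give the only possible F$_4$-model of a Weierstrass equation, in any dimension and for arbitrary coefficients. For Calabi--Yau threefolds, its existence over $(B,S)$ is decided by the class $-3K-2S$, and this leads to $80$ deformation families. With other gauge factors present, the adjoint class $K+S$ and the non-split condition leave exactly $40$ matter contents.

The families are counted as elliptic fibrations together with their bases. We do not claim that the underlying threefolds are pairwise distinct. Likewise, the excluded spectra are excluded from F-theory on Weierstrass models, and we make no statement about other string constructions.

\end{document}
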